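\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bT{\mathbb{T}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cS{\mathcal{S}}
\newcommand\cW{\mathcal{W}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Convergence to equilibrium for time-fractional SPDE]{Optimal rates of convergence to equilibrium for stochastic partial differential equations with time-fractional derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H15, 35R11, 37A25, 60G22}
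\keywords{Time-fractional SPDE, space-time white noise, convergence to equilibrium, Gibbs measure, fractional Brownian motion}

\begin{abstract}
We determine the long-time behavior of the equation
$$
\partial_t^\alpha u=\Delta u+f(u)+\partial_t^\beta\int_0^t dB_s
$$
on a bounded domain. Here $B$ is a cylindrical Wiener process, $\beta>1/2$, and $d<4-2(2\beta-1)/\alpha$. The drift has to be contracting only at large distances, so it may have many wells of any depth. We prove that the initial condition is forgotten at the rate $t^{-\alpha}$ and that the law of $u(t)$ converges to a unique equilibrium at the rate $t^{-\alpha}+t^{1-2\beta}$. The first term is optimal if $\alpha\ne1$ and the second if $\beta\neq1$.

The result covers Lipschitz systems with $\alpha\in(0,2)$ and $\beta\le1$. It also covers scalar equations on the torus, such as the Allen--Cahn equation, with $\alpha\le1$ and every admissible $\beta$; in that case solutions driven by the same noise synchronize. For gradient drifts and $\beta=(1+\alpha)/2\le 1$ the equilibrium is the Gibbs measure, which answers a question of Li, Liu, and Lu. For dissipative Lipschitz SDEs driven by fractional Brownian motion with $H>1/2$ we obtain exponential convergence in total variation, in place of Hairer's rate $t^{-1/8+\varepsilon}$.
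\end{abstract}

\maketitle

\section{Introduction}

Time derivatives of non-integer order appear in models of media which remember their past. The equation $\partial_t^\alpha u=\Delta u$ describes diffusion among traps if $\alpha<1$ and viscoelastic waves if $\alpha>1$; see \cite{MK,Z}. A characteristic feature of these models is slow relaxation. On a bounded domain a disturbance fades like $t^{-\alpha}$, not exponentially.

In this article we prove that the same law governs the nonlinear stochastic equation
\begin{equation}\label{eq:intro}
\partial_t^\alpha u=\Delta u+f(u)+\partial_t^\beta\int_0^tdB_s ,
\end{equation}
where $\dot B$ is space-time white noise. We assume neither that $f$ is monotone nor that its Lipschitz constant is small. The deterministic equation may therefore have many stable states, and it is the noise that has to erase the initial condition.

Time-fractional SPDEs were derived for materials with thermal memory in \cite{CKK}. Kim, Kim, and Lim \cite{KKL} built their Sobolev space theory and found that white noise is admissible when
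\begin{equation}\label{eq:dim}
d<4-2(2\beta-1)_+/\alpha .
\end{equation}
This includes $d=2,3$ for suitable $\beta$. Further results on solvability, moments, and regularity are in \cite{CHN,CH,Han}.

Much less is known about equilibria. The solution is not a Markov process, and both the derivative and the noise have memory with power-law tails. To the best of our knowledge, the closest results are the following. Limit distributions for stochastic Volterra equations were constructed in \cite{BBF} under a smallness condition on the Lipschitz constant. Li, Liu, and Lu \cite{LLL} studied the finite-dimensional equation under the fluctuation-dissipation relation, which here reads $\beta=(1+\alpha)/2$. They proved convergence to the Gibbs measure for linear forces and left the nonlinear case open. Uniqueness of the limit for strongly convex potentials was shown in \cite{LL}. For the generalized Langevin equation with inertia, uniqueness of the stationary state is known when the memory kernel decays fast enough \cite{GHMN,HMN}.

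If $\alpha=1$, the finite-dimensional equation is an SDE driven by fractional Brownian motion with Hurst index $H=3/2-\beta$. For drifts which contract at large distances, Hairer \cite{H} proved convergence to equilibrium at a polynomial rate, equal to $t^{-1/8+\varepsilon}$ when $H>1/2$. This was extended to multiplicative noise in \cite{FP,DPT}. Faster rates were obtained for drifts which expand nowhere \cite{PR} or only slightly \cite{LS}. Synchronization for order-preserving systems, without a rate, is proved in \cite{FGS}.

Our approach avoids conditioning on the past of the noise. We write the noise as a sum of two independent Gaussian fields, one of which consists of independent blocks of length $L$, and we freeze the other. A discrepancy of size one in a block acts on distant blocks through a force of size $L^{-\alpha}$, whose Cameron--Martin norm is of order $L^{\beta-1/2-\alpha}$. This tends to zero precisely when $\beta<\alpha+1/2$. Thus the condition which makes the equation meaningful at short times also makes its memory weak at long times.

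Within a block we use a control, Girsanov's theorem, and a concave distance, as in the coupling method for Markov processes \cite{KS,HMS}. The blocks are then linked by a renewal inequality, as for chains with infinite memory \cite{BFG}. Splitting off a finite-range part of a Gaussian field is a familiar device in percolation; see e.g.\ \cite{DGRS}. For scalar equations we give a second proof, which combines the maximum principle with shifts of the noise in the spirit of \cite{AW}.

The main results are Theorems \ref{thm:L} and \ref{thm:M}. With their applications, they go beyond the works above in the following respects: (i) no convexity or smallness is needed, (ii) the polynomial rates are optimal, (iii) white noise is allowed in all dimensions \eqref{eq:dim}, (iv) the equilibrium is identified with the Gibbs measure for non-convex potentials, and (v) the rate for fractional Brownian motion is exponential. We do not treat multiplicative noise, and for $\beta>1$ we treat only scalar equations with $\alpha\le1$.

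Section 2 contains the setting and the main results. In Section 3 we estimate the kernels and split the noise. Section 4 treats the model problem on one block. The main theorems are proved in Sections 5 and 6, and the applications are in Section 7.

We close with some notation. The letter $N$ denotes a constant which may change from line to line and never depends on time or on the initial condition, unless stated otherwise. We write $\la t\ra=1+|t|$, $a\wedge b=\min\{a,b\}$, and $G*q(t)=\int_0^tG(t-r)q(r)dr$. The torus $\bT^d$ has volume one, and $\bT^0$ is a point. By $\cW$ we denote the Wasserstein distance of order one. For random variables, $\cW(Y,Y')$ is the distance between their laws.

\section{Main Results}

Let $\cH$ be a real separable Hilbert space, possibly of finite dimension. Let $A$ be a self-adjoint operator with an orthonormal basis of eigenvectors $e_i$ and eigenvalues $\lambda_i\ge m>0$. Throughout the article
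\begin{equation}\label{eq:standing}
0<\alpha<2,\qquad \tfrac12<\beta<(\alpha+\tfrac12)\wedge\tfrac32,\qquad
\sum_i\lambda_i^{-2+c_0+\varepsilon_0}<\infty
\end{equation}
for some $\varepsilon_0>0$, where $c_0=(2\beta-1)/\alpha$. If $\lambda_i$ is of order $i^{2/d}$, the last condition is \eqref{eq:dim}.

In terms of Mittag-Leffler functions, put
$$
S_\lambda(t)=E_{\alpha,1}(-\lambda t^\alpha),\qquad G_\lambda(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)1_{t>0}.
$$
Their Laplace transforms are $z^{\alpha-1}/(z^\alpha+\lambda)$ and $1/(z^\alpha+\lambda)$. Let $S(t)$ and $G(t)$ be the operators with eigenvectors $e_i$ and eigenvalues $S_{\lambda_i}(t)$ and $G_{\lambda_i}(t)$.

Let $D^\sigma$ be the Fourier multiplier $(i\tau)^\sigma$ on $\bR$ and $D_-^\sigma$ its adjoint. Thus $D^\sigma$ is the Riemann--Liouville derivative if $\sigma>0$ and the Riemann--Liouville integral if $\sigma<0$. For $|\sigma|<1/2$, let $\dot H^\sigma$ be the homogeneous Sobolev space with norm $\|\varphi\|_\sigma=\|D^\sigma\varphi\|_{L_2(\bR)}$. The operator $D^\sigma$ preserves support in $[0,\infty)$. We use the classical estimate (see \cite{St})
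\begin{equation}\label{eq:mult}
\|1_J\varphi\|_\sigma\le N(\sigma)\|\varphi\|_\sigma\quad\text{for every interval $J$},\qquad |\sigma|<1/2 .
\end{equation}

Let $w^i$ be independent two-sided Wiener processes. The $\sigma$-field $\cF_t$ is generated by their increments up to time $t$, and possibly by further variables independent of $w$. For $\varphi\in\dot H^{\beta-1}$ set
$$
\xi^i(\varphi)=\int_0^\infty D_-^{\beta-1}\varphi\,dw^i,\qquad
\bar\xi^i(\varphi)=\int_{-\infty}^\infty D_-^{\beta-1}\varphi\,dw^i .
$$
Then $\xi=\sum_i\xi^ie_i$ is the noise in \eqref{eq:intro}. Its stationary version $\bar\xi$ is a constant multiple of the derivative of a cylindrical fractional Brownian motion with $H=3/2-\beta$. For a noise $\eta$ and an interval $J$ put
$$
X^\eta_J(t)=\sum_i\eta^i\big(G_{\lambda_i}(t-\cdot)1_J\big)e_i,\qquad X=X^\xi_{(0,\infty)},\qquad \bar X=X^{\bar\xi}_{(0,\infty)} .
$$
In particular,
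\begin{equation}\label{eq:X}
X(t)=\int_0^t(t-r)^{\alpha-\beta}E_{\alpha,\alpha-\beta+1}(-(t-r)^\alpha A)\,dB_r ,
\end{equation}
which is the stochastic convolution of \cite{KKL}.

\begin{defn}
The solution $u(t;u_0)$ of $\partial_t^\alpha u=-Au+F(u)+\xi$ with initial value $u_0$, and with zero initial velocity if $\alpha>1$, is the continuous $\cB$-valued process satisfying
$$
u=Su_0+X+G*F(u).
$$
The solution with $\bar X$ in place of $X$ is denoted by $\bar u(t;u_0)$. The state space $\cB$, with norm $\|\cdot\|$, is specified in the assumptions below.
\end{defn}

To state the rates, we put for $t\ge0$
$$
\bar\rho(t)=\la t\ra^{-\alpha}e^{-\nu t},\qquad \rho(t)=\la t\ra^{-1-\alpha}e^{-\nu t}.
$$
Here $\nu=0$ if $\alpha\ne1$. If $\alpha=1$, then $\nu\in(0,m/2]$ is a constant depending on the equation, which we decrease finitely many times in the proofs.

\begin{assumption}\label{ass:L}
We have $\beta\le1$ and $\cB=\cH$. There are constants $K,R,\kappa\ge0$ such that $\kappa\int_0^\infty\|G(t)\|dt<1$ and
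$$
\|F(x)-F(y)\|\le \big(K\|x-y\|\big)\wedge\big(R+\kappa\|x-y\|\big),\qquad x,y\in\cH .
$$
\end{assumption}

\begin{rem}\label{rem:ex}
The constants $K$ and $R$ are arbitrary. Every bounded Lipschitz $F$ is allowed, with $\kappa=0$. If $\alpha\le1$, then $\int_0^\infty\|G\|dt\le1/m$ by Lemma \ref{lem:kernel} below. In this case we cover every Lipschitz drift $f$ such that, for some $K_1,K_2>0$,
\begin{equation}\label{eq:diss}
(f(x)-f(y),x-y)\le K_1-K_2\|x-y\|^2 .
\end{equation}
Indeed, if $K_0$ is the Lipschitz constant of $f$ and $F(x)=f(x)+mx$, then
$$
\|F(x)-F(y)\|^2\le2mK_1+(m^2-2mK_2+K_0^2)\|x-y\|^2,
$$
so $\kappa<m$ for large $m$. One may take $A=m$ on $\bR^n$. One may also take $A=m-D_i(a^{ij}D_j)$ on $L_2(\mathcal O;\bR^n)$ with the Dirichlet condition, where $\mathcal O\subset\bR^d$ is any bounded domain, \eqref{eq:dim} holds, and $a^{ij}(x)$ is symmetric, bounded, measurable, and uniformly elliptic.
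\end{rem}

\begin{thm}\label{thm:L}
Let Assumption \ref{ass:L} hold. Then for each $u_0\in\cB$ there is a unique global solution, and the following assertions hold.

(i) For all $u_0,v_0\in\cB$ and $t\ge0$,
$$
\cW\big(u(t;u_0),u(t;v_0)\big)\le N\bar\rho(t)\|u_0-v_0\|,
$$
and the same is true for $\bar u$.

(ii) There is a probability measure $\mu$ on $\cB$ such that for all $u_0\in\cB$ and $t\ge0$,
\begin{align}
\cW\big(\bar u(t;u_0),\mu\big)&\le N\bar\rho(t)(1+\|u_0\|),\label{eq:rate1}\\
\cW\big(u(t;u_0),\mu\big)&\le N\bar\rho(t)(1+\|u_0\|)+N1_{\beta\ne1}\la t\ra^{1-2\beta}.\label{eq:rate2}
\end{align}

(iii) If $\alpha\ne1$ and $u_0\ne v_0$, then $\limsup_{t\to\infty}t^\alpha\,\cW(u(t;u_0),u(t;v_0))>0$, and the same is true for $\bar u$.
\end{thm}

\begin{rem}
Take $F=0$, $u_0=0$, and $\beta\ne1$. On the mode $e_i$, the kernel in \eqref{eq:X} is asymptotic to $(t-r)^{-\beta}/(\lambda_i\Gamma(1-\beta))$ for large $t-r$. Hence the variance of $(u(t),e_i)$ differs from its limit by a quantity of order $t^{1-2\beta}$, and the last term in \eqref{eq:rate2} cannot be improved. For $\beta\le1/2$ this variance tends to infinity and there is no equilibrium.
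\end{rem}

Our second result allows $\beta>1$ and drifts of polynomial growth.

\begin{assumption}\label{ass:M}
We have $\alpha\le1$, $\cH=L_2(\bT^d)$ with $d\ge0$, $A=m-\Delta$, and $\cB=C(\bT^d)$. The map $F$ is composition with a function $F\in C^1(\bR)$ of polynomial growth such that, for some $K,R\geq0$,
$$
F(x)-F(y)\le \big(K(x-y)\big)\wedge R\qquad\text{for } x\ge y .
$$
\end{assumption}

For example, $F(x)=f(x)+mx$ is allowed for every polynomial $f$ of odd degree at least three with negative leading coefficient.

\begin{thm}\label{thm:M}
Let Assumption \ref{ass:M} hold. Then for each $u_0\in\cB$ there is a unique global solution, and assertions (i) and (ii) of Theorem \ref{thm:L} hold. Moreover, solutions driven by the same noise satisfy
\begin{equation}\label{eq:sync}
\bE\sup_{x}|u(t,x;u_0)-u(t,x;v_0)|\le N\bar\rho(t)\sup_x|u_0(x)-v_0(x)|,
\end{equation}
and the same is true for $\bar u$.
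\end{thm}

\section{Kernel estimates and a splitting of the noise}

For a $\cB$-valued function $Y$ we write $[Y]_n=\sup_{n\le t\le n+1}\|Y(t)\|$. We often use
$$
\sum_{l=0}^n\rho(n-l)\rho(l)\le N\rho(n),\qquad \sum_{l=0}^n\rho(n-l)\bar\rho(l)\le N\bar\rho(n).
$$
On the torus we take the trigonometric basis $(e_i)$. Since $\sum_i\lambda_i^{-2}<\infty$, we have $\|x\|\le N\|Ax\|_\cH$ for both choices of $\cB$.

\begin{lem}\label{lem:kernel}
For $\lambda\ge m$, $t>0$, and $j\ge0$,
\begin{equation}\label{eq:kernel}
t^j|G_\lambda^{(j)}(t)|\le N_j\big(t^{\alpha-1}\wedge\lambda^{-2}t^{-1-\alpha}e^{-\nu t}\big),\qquad |S_\lambda(t)|\le N\bar\rho(t).
\end{equation}
If $\alpha\le1$, then $S(t)$ and $G(t)$ are integrals of $e^{-rA}$, $r>0$, against positive measures which do not depend on $A$. In particular $\|G(t)\|\le G_m(t)$ and $\int_0^\infty G_m=1/m$. On the torus these operators preserve positivity.
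\end{lem}

\begin{proof}
The case $\alpha=1$ is explicit. Otherwise, invert the Laplace transform along the rays $\arg z=\pm\theta_0$, where $\pi/2<\theta_0<\pi\wedge(\pi/\alpha)$, joined by an arc of radius $1/t$. On this contour $|z|^\alpha+\lambda\le N|z^\alpha+\lambda|$. This gives the bounds $t^{\alpha-1}$ and $\bar\rho(t)$. The integral of $z^je^{zt}$ over the contour is zero, so we may subtract $\lambda^{-1}$ from $(z^\alpha+\lambda)^{-1}$. The difference is at most $N\lambda^{-2}|z|^\alpha$, which gives the remaining bound.

If $\alpha<1$, then $G_\lambda(t)=\int_0^\infty e^{-\lambda r}p_r(t)dr$, where $p_r$ is the stable density with Laplace transform $e^{-rz^\alpha}$. Also $S_\lambda=D^{\alpha-1}G_\lambda$.
\end{proof}

\begin{lem}\label{lem:renewal}
Let $p\ge0$ be a function on $(0,\infty)$, or a sequence on $\{1,2,\dots\}$, with total mass $|p|_1<1$ and $p(t)\le Nt^{-1-\alpha}e^{-\nu t}$. Then $P=\sum_{n\ge1}p^{*n}$ has finite mass and satisfies a bound of the same form. If $z$ is locally bounded and $z\le y+p*z$, then $z\le y+P*y$.
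\end{lem}

\begin{proof}
If $n$ positive numbers add up to $t$, one of them is at least $t/n$. Hence $p^{*n}(t)\le Nn^{2+\alpha}|p|_1^{n-1}t^{-1-\alpha}$, which is summable in $n$. If $\alpha=1$, apply this to $p(t)e^{\nu t}$, with $\nu$ so small that its mass is still less than one. The last assertion follows by iteration.
\end{proof}

\begin{lem}\label{lem:gauss}
Let $\eta^i$ be independent centered Gaussian linear functionals with $\bE\eta^i(\varphi)^2\le\|\varphi\|^2_{\beta-1}$, and let $J$ be an interval of length at least one. The following bounds hold with constants independent of $J$.

(i) $X^\eta_J$ has a continuous version, and $\bE[X^\eta_J]_n^p\le N_p$ for all $n$ and $p\ge1$.

(ii) $X^\eta_J$ is smooth with values in the domain of $A$ for $t\ge\sup J+1$, and there
$$
\big(\bE\|A\partial_t^jX^\eta_J(t)\|_\cH^2\big)^{1/2}\le N_j\int_J(t-r)^{-j}\rho(t-r)dr .
$$
In particular, $\bE[X^\eta_J]_n\le N\bar\rho(n)$ if $J\subset(-\infty,1]$ and $n\ge0$.

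(iii) Let $q^i$ be independent centered measurable Gaussian processes with $\bE q^i(t)^2\le\sigma_l^2$ on $(l,l+1]$, and let $q=\sum_iq^ie_i$. Then $\bE[G*q]_n\le N\sum_{l=0}^n\rho(n-l)\sigma_l$.
\end{lem}

\begin{proof}
For small $\delta\ge0$, scaling and \eqref{eq:standing} give
$$
\int_\bR|\tau|^{2\beta-2+\delta}(|\tau|^\alpha+\lambda)^{-2}d\tau=N\lambda^{-2+c_0+\delta/\alpha}.
$$
By \eqref{eq:mult}, the $i$-th coordinate of $X_J^\eta(t)$ therefore has variance at most $N\lambda_i^{-2+c_0}$, and its increments have variance at most $N|t-t'|^\delta\lambda_i^{-2+c_0+\delta/\alpha}$. On the torus we also have $|e_i(x)-e_i(y)|^2\le N\lambda_i^\delta|x-y|^{2\delta}$. Summing over $i$, we obtain (i) from Gaussianity and Kolmogorov's theorem.

The same argument gives (iii). Indeed, by \eqref{eq:kernel}, for $t,t'\in[n,n+1]$,
$$
\int_l^{l+1}\Big(|G_\lambda(t-r)|+\frac{|G_\lambda(t-r)-G_\lambda(t'-r)|}{|t-t'|^\delta}\Big)dr\le N\lambda^{-1+\delta/\alpha}\rho(n-l).
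$$

For (ii), note that $|\hat\varphi(\tau)|\le\|\varphi\|_{L_1}\wedge(|\tau|^{-1}\operatorname{Var}\varphi)$, where $\operatorname{Var}\varphi$ is the total variation. As $1/2<\beta<3/2$, this yields $\|\varphi\|_{\beta-1}\le N(\|\varphi\|_{L_1}+\operatorname{Var}\varphi)$. Apply this to $\varphi=\lambda_iG_{\lambda_i}^{(j)}(t-\cdot)1_J$ and use \eqref{eq:kernel}.
\end{proof}

The next lemma extracts independent blocks from the noise. It is essential that $c_\beta$ does not depend on their length.

\begin{lem}\label{lem:split}
Let $\beta\le1$. There is $c_\beta\in(0,1]$ with the following property. For $L>0$ and independent copies $\xi_0,\xi_1,\dots$ of $\xi$, define
$$
\xi'(\varphi)=c_\beta\sum_{n\ge0}\xi_n\big(\varphi(nL+\cdot)1_{(0,L]}\big).
$$
Then each of $\xi$ and $\bar\xi$ has the law of $\xi'+\xi''$, for some centered Gaussian $\xi''$ which has independent coordinates and is independent of $(\xi_n)$.
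\end{lem}

\begin{proof}
Put $s=1-\beta\in[0,1/2)$ and $J_n=(nL,(n+1)L]$. It is enough to prove
\begin{equation}\label{eq:dom}
\sum_{n\ge0}\|D_-^{-s}(\varphi1_{J_n})\|^2_{L_2(J_n)}\le N(s)\|D_-^{-s}\varphi\|^2_{L_2(0,\infty)}.
\end{equation}
Indeed, for small $c_\beta$ the difference of the covariance forms is then nonnegative, and we take it as the covariance of $\xi''$.

For $s=0$ the inequality is obvious, so let $s>0$. Take $g\in L_2(0,\infty)$ with bounded support, and set $h_n=1_{J_n}D^{-s}(g1_{J_n})$ and $h=\sum_nh_n$. By \eqref{eq:mult}, $\|h_n\|_s\le N\|g\|_{L_2(J_n)}$. Since the $J_n$ are disjoint,
$$
|h(t)-h(r)|^2\le2\sum_n|h_n(t)-h_n(r)|^2 .
$$
The square of the $\dot H^s$ norm is a multiple of $\iint|h(t)-h(r)|^2|t-r|^{-1-2s}dt\,dr$. Hence $\|h\|_s\le N\|g\|_{L_2}$. As $D^sh$ is supported in $[0,\infty)$,
$$
\sum_n\int_{J_n}g\,D_-^{-s}(\varphi1_{J_n})=\int\varphi h=\int_0^\infty D_-^{-s}\varphi\,D^sh\le N\|g\|_{L_2}\|D_-^{-s}\varphi\|_{L_2(0,\infty)} .
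$$
This proves \eqref{eq:dom} by duality.
\end{proof}

\section{Model problem on one block}

In this section Assumption \ref{ass:L} is in force and $s=1-\beta$. By \eqref{eq:standing} we can fix $a$ and $b$ with
$$
\beta-\tfrac12<a<a+b<\alpha\wedge1 .
$$
We also fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Let $L\ge4$ be an integer.

An \emph{input} is a pair $\mathbf p=(\phi,\psi)$ of $\cH$-valued functions on $[0,L]$ such that $\phi$ is continuous, $A\psi$ is of class $C^3$, and $\psi=0$ on $[0,1]$. Its norm is
$$
|\mathbf p|=\sup_t\la t\ra\|\phi(t)\|+\max_{0\le j\le3}\sup_tt^{a+j}\|A\psi^{(j)}(t)\| .
$$
A function $Y$ on $[L,\infty)$ produces the inputs
$$
\Pi_kY=\big((1-\chi)Y(kL+\cdot),\ \chi Y(kL+\cdot)\big),\qquad k\ge1,
$$
which satisfy
\begin{equation}\label{eq:Pi}
|\Pi_kY|\le N\sup_{0\le t\le2}\|Y(kL+t)\|+N\max_{j\le3}\sup_{1\le t\le L}t^{a+j}\|AY^{(j)}(kL+t)\| .
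\end{equation}

Let $\gamma$ be the law of $w=(w^i)$ on $[0,L]$, and write $X[w]=c_\beta X^\xi_{(0,L]}$. Suppose that $\Phi\in C([0,L];\cH)$, that $\mathbf p$ is an input, and that $w$ and $\tilde w$ both have law $\gamma$. Define $u$ and $v$ on $[0,L]$ by
\begin{equation}\label{eq:block}
u=\Phi+X[w]+G*F(u),\qquad v=\Phi+\phi+\psi+X[\tilde w]+G*F(v).
\end{equation}
The effect of their difference on later times is
$$
Y=X[\tilde w]-X[w]+G*\big((F(v)-F(u))1_{(0,L]}\big).
$$

\begin{lem}\label{lem:block}
There exist $L$, a concave increasing function $\ell$ with $N^{-1}r\le\ell(r)\le Nr$, and numbers $0\le p_k\le N\rho(k)$ with $\sum_{k\ge1}p_k<1$, such that the following holds. For every $\Phi$ and $\mathbf p$ there is a coupling $(w,\tilde w)$, depending measurably on $(\Phi,\mathbf p)$, for which
$$
\bE\sup_{[0,L]}\|v-u\|\le N|\mathbf p|,\qquad \bE\,\ell(|\Pi_kY|)\le p_k\,\ell(|\mathbf p|),\quad k\ge1 .
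$$
The constants do not depend on $\Phi$ or $\mathbf p$.
\end{lem}

\begin{proof}
Put $\varepsilon=|\mathbf p|$ and $\theta=L^{-a}+L^{a+b-\alpha}$, so that $\theta\to0$ as $L\to\infty$. In this proof all constants are independent of $L$.

\textbf{Step 1} (memory of a block). Suppose that $q$ is supported in $[0,L]$ and $\|q(t)\|\le\varepsilon\la t\ra^{-a}+V\la L-t\ra^b$. We claim that
\begin{equation}\label{eq:mem}
|\Pi_1(G*q)|\le N(\theta\varepsilon+V),\qquad |\Pi_k(G*q)|\le N\theta\rho(k)(\varepsilon+V),\quad k\ge2 .
\end{equation}
By \eqref{eq:kernel} and \eqref{eq:Pi},
$$
|\Pi_1(G*q)|\le N\sup_{0\le r\le1}\|q(L-r)\|+N\int_0^L\la r\ra^{a-1-\alpha}\|q(L-r)\|dr .
$$
Splitting the integral at $L/2$ and using $a+b<\alpha$, we get the first bound. For $k\ge2$ the same two estimates give $|\Pi_k(G*q)|\le NL^a\rho((k-1)L)\int\|q\|$. The second bound follows, since $\rho((k-1)L)\le NL^{-1-\alpha}\rho(k)$ and $\int\|q\|\le N(\varepsilon+V)L^{1+b}$.

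To measure the memory of the noise, define
\begin{align*}
V_1(w)&=1+\sup_{0\le t\le L}\la L-t\ra^{-b}\|X[w](t)\|+|\Pi_1X[w]|,\\
V_k(w)&=V_1(w)+(\theta\rho(k))^{-1}|\Pi_kX[w]|,\qquad k\ge2 .
\end{align*}
Then
\begin{equation}\label{eq:V}
\sup_k\|V_k\|_{L_2(\gamma)}\le N .
\end{equation}
For the weighted supremum, use Lemma \ref{lem:gauss}(i) with $pb>1$. Next, by Lemma \ref{lem:gauss}(ii), for $1\le t\le L$ the $L_2(\gamma)$ norm of $A\partial_t^jX[w](kL+t)$ is at most $Nt^{-\alpha-j}$ if $k=1$, and at most $NL^{-\alpha-j}\rho(k)$ if $k\ge2$. Bound each supremum in \eqref{eq:Pi} by the value at an endpoint plus the integral of the derivative. The only exception is the first supremum for $k=1$, which is covered by Lemma \ref{lem:gauss}(i). Since $a<\alpha$, we obtain \eqref{eq:V}.

\textbf{Step 2} (large inputs). Suppose that
$$
v-u=y+G*(F(v)-F(u)),\qquad \|y(t)\|\le N\varepsilon\la t\ra^{-a}+V\la L-t\ra^b,\qquad V\ge1 .
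$$
Use $\|F(v)-F(u)\|\le R+\kappa\|v-u\|$ and apply Lemma \ref{lem:renewal} to $p=\kappa\|G\|$. Convolution with $P$ preserves the weights $\la t\ra^{-a}$ and $\la L-t\ra^b$ up to a constant, because $b<\alpha$. Therefore
\begin{equation}\label{eq:rough}
\|v(t)-u(t)\|+\|F(v(t))-F(u(t))\|\le N\big(\varepsilon\la t\ra^{-a}+V\la L-t\ra^b\big).
\end{equation}
If $\tilde w=w$, this applies with $V=1$, and \eqref{eq:mem} gives
\begin{equation}\label{eq:large}
|\Pi_1Y|\le N_0(\theta\varepsilon+1),\qquad|\Pi_kY|\le N_0\theta\rho(k)(\varepsilon+1),\quad k\ge2,
\end{equation}
with $N_0\ge1$. We set $\varepsilon_1=4N_0$ and use the coupling $\tilde w=w$ whenever $\varepsilon>\varepsilon_1$.

\textbf{Step 3} (a control). Let $\varepsilon\le\varepsilon_1$. We cancel $\psi$ exactly, and we cancel the difference of the nonlinear terms up to high frequencies in time.

The kernel $G$ is integrable in operator norm and norm continuous for $t>0$. Hence there is a mollifier $\omega\in C_c^\infty((0,1))$ with $K\int_0^\infty\|G-G*\omega\|dt\le1/2$. Let $v^*$ be the adapted solution of
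$$
v^*=u+\phi+(G-G*\omega)*q^*,\qquad q^*=F(v^*)-F(u).
$$
By Lemma \ref{lem:renewal},
\begin{equation}\label{eq:vstar}
\|v^*(t)-u(t)\|+\|q^*(t)\|\le N\varepsilon\la t\ra^{-1}.
\end{equation}
For $0\le\sigma<3$ we have
$$
D^\sigma\psi(t)=\frac1{\Gamma(3-\sigma)}\,\partial_t^3\Big(t^{3-\sigma}\int_0^1(1-r)^{2-\sigma}\psi(tr)dr\Big).
$$
Differentiating under the integral and using $a<1$, we get $\|AD^\sigma\psi(t)\|\le N\varepsilon t^{-a-\sigma}1_{t\ge1}$. Define
$$
h=-(D^\alpha+A)\psi-\omega*q^*,\qquad g=c_\beta^{-1}D^sh,\qquad w^*_t=w_t+\int_0^tg\,dr ,
$$
where $g$ is identified with the sequence of its coordinates. The process $g$ is adapted. Since $a+s>1/2$ and $q\mapsto D^s(\omega*q)$ is bounded on $L_2$,
\begin{equation}\label{eq:cost}
\|h(t)\|\le N\varepsilon\la t\ra^{-a},\qquad \int_0^L\|g\|^2dt\le N\varepsilon^2 .
\end{equation}
Moreover, $X[w^*]=X[w]+G*(h1_{(0,L]})$ and $G*(D^\alpha+A)\psi=\psi$. It follows that $v^*$ solves the second equation in \eqref{eq:block} with $w^*$ in place of $\tilde w$.

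\textbf{Step 4} (the coupling). Let $Q$ be the measure with density
$$
\mathcal E=\exp\Big(-\int_0^Lg\,dw-\frac12\int_0^L\|g\|^2dt\Big).
$$
By Girsanov's theorem, $w^*$ has law $\gamma$ under $Q$. Thus the original law of $w^*$ has a density $\Theta$ with respect to $\gamma$, and $\Theta(w^*)=\bE_Q[\mathcal E^{-1}\,|\,w^*]$. By \eqref{eq:cost}, $\int\Theta^2d\gamma\le e^{N\varepsilon^2}$.

Given $w$, put $\tilde w=w^*$ with probability $1\wedge\Theta(w^*)^{-1}$, and call this event $\cS$. Otherwise, draw $\tilde w$ from the normalization of $(1-\Theta)_+\gamma$. Then $\tilde w$ has law $\gamma$. By the Cauchy--Schwarz inequality and \eqref{eq:V},
\begin{gather}
\mathbb P(\cS)\ge\int\frac{\Theta}{1+\Theta}d\gamma\ge\frac1{1+e^{N\varepsilon_1^2}}=:p_*,\nonumber\\
\bE\big[(V_k(w^*)+V_k(\tilde w))1_{\cS^c}\big]=\int V_k|\Theta-1|d\gamma\le N\varepsilon .\label{eq:fail}
\end{gather}

On $\cS$ we have $v=v^*$ and $Y=G*((q^*+h)1_{(0,L]})$, so \eqref{eq:mem} applies with $V=0$. On $\cS^c$ we write
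$$
X[\tilde w]-X[w]=(X[\tilde w]-X[w^*])+G*(h1_{(0,L]}).
$$
Then \eqref{eq:rough} and \eqref{eq:mem} apply with $V=V_1(w^*)+V_1(\tilde w)$. Together with \eqref{eq:fail}, this yields $N_1\ge1$ such that for $\varepsilon\le\varepsilon_1$,
\begin{equation}\label{eq:small}
\mathbb P(\cS^c)\le N_1\varepsilon,\qquad |\Pi_1Y|\le N_1\theta\varepsilon\ \text{ on }\cS,\qquad \bE|\Pi_1Y|\le N_1\varepsilon,
\end{equation}
and
\begin{equation}\label{eq:far}
\bE\sup_{[0,L]}\|v-u\|\le N_1L^b\varepsilon,\qquad \bE|\Pi_kY|\le N_1\theta\rho(k)\varepsilon,\quad k\ge2 .
\end{equation}
By Step 2 we may assume that \eqref{eq:far} holds for $\varepsilon>\varepsilon_1$ as well.

\textbf{Step 5} (choice of $\ell$ and $L$). Put
$$
\delta=\frac{p_*}{4N_1\varepsilon_1}\le1,\qquad \ell(r)=\big((4N_1r)\wedge1\big)+\delta r .
$$
Let $L$ be so large that $4N_1^2\varepsilon_1\theta\le p_*/4$. Then also $4N_1\theta\le1$ and $4N_0\theta\le1$. We distinguish three cases.

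If $4N_1\varepsilon\le1$, then \eqref{eq:small} gives
$$
\bE\,\ell(|\Pi_1Y|)\le4N_1^2\theta\varepsilon+N_1\varepsilon+\delta N_1\varepsilon\le3N_1\varepsilon\le\tfrac34\ell(\varepsilon).
$$
If $1/(4N_1)<\varepsilon\le\varepsilon_1$, then $\ell(\varepsilon)\ge1$ and
$$
\bE\,\ell(|\Pi_1Y|)\le4N_1^2\theta\varepsilon_1+(1-p_*)+\delta N_1\varepsilon_1\le(1-p_*/2)\ell(\varepsilon).
$$
If $\varepsilon>\varepsilon_1$, then $|\Pi_1Y|\le\varepsilon/2$ by \eqref{eq:large}, and
$$
\ell(|\Pi_1Y|)\le1+\delta\varepsilon/2\le\frac{1+\delta\varepsilon_1/2}{1+\delta\varepsilon_1}\,\ell(\varepsilon).
$$
Thus we can take $p_1<1$ independent of $L$. By \eqref{eq:far}, for $k\ge2$ we can take $p_k=(4N_1+1)N_1\delta^{-1}\theta\rho(k)$. For large $L$ the sum of all $p_k$ is less than one. The construction is explicit, and hence measurable in $(\Phi,\mathbf p)$.
\end{proof}

\section{Proof of Theorem \ref{thm:L}}

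For a continuous $\cB$-valued path $\Phi$, let $u^\Phi$ be the solution of
\begin{equation}\label{eq:Phi}
u=\Phi+X+G*F(u),
\end{equation}
or of the same equation with $\bar X$. Under Assumption \ref{ass:L} it exists and is unique by Picard iteration. The following response estimate is the main step.

\begin{lem}\label{lem:resp}
Let Assumption \ref{ass:L} hold. Let $\Phi$ and $\tilde\Phi$ be $\cF_0$-measurable, and put $\delta_n=\bE[\tilde\Phi-\Phi]_n$. Then, for either noise,
\begin{equation}\label{eq:resp}
\cW\big(u^\Phi(t),u^{\tilde\Phi}(t)\big)\le N\bar\rho(t)\delta_0+N\sum_{0\le n\le t}\rho(t-n)\delta_n .
\end{equation}
Moreover, the solution with $\Phi=0$ satisfies $\sup_n\bE[F(u^0)]_n<\infty$.
\end{lem}

\begin{proof}
The last assertion follows from $\|F(x)\|\le N+\kappa\|x\|$ and Lemmas \ref{lem:renewal} and \ref{lem:gauss}(i).

Take $L$ from Lemma \ref{lem:block} and realize the noise as $\xi'+\xi''$ by Lemma \ref{lem:split}. We claim that $\Phi$, $\tilde\Phi$, and $\xi''$ may be taken jointly independent of the blocks of $\xi'$. For $\xi$ this is clear, since $\xi$ is independent of $\cF_0$. For $\bar\xi$, note that the past of $w$ is a function of $\bar\xi|_{(-\infty,0]}$, and that $\xi'$ vanishes on $(-\infty,0]$.

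We use the same $\xi''$ for the two solutions. The Wiener paths $w_n$ and $\tilde w_n$ which drive their $n$-th blocks are constructed by induction. Given all variables constructed before step $n$, the two solutions on $[nL,(n+1)L]$ satisfy \eqref{eq:block} after a shift of time. The base path is known, and the input is
$$
\mathbf p_n=\big((\tilde\Phi-\Phi)(nL+\cdot),0\big)+\sum_{j<n}\Pi_{n-j}Y_j ,
$$
where $Y_j$ is the function $Y$ of the $j$-th block. We draw $(w_n,\tilde w_n)$ from the coupling of Lemma \ref{lem:block}. Each of the sequences $(w_n)$ and $(\tilde w_n)$ is then i.i.d.\ and independent of $(\Phi,\tilde\Phi,\xi'')$. Hence both solutions have the correct laws.

The function $\ell$ is subadditive. Therefore $z_n=\bE\,\ell(|\mathbf p_n|)$ satisfies
$$
z_n\le N\sum_{nL\le l<(n+1)L}\delta_l+\sum_{k=1}^np_kz_{n-k}.
$$
By Lemmas \ref{lem:renewal} and \ref{lem:block}, for $t\in[nL,(n+1)L]$,
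$$
\cW\big(u^\Phi(t),u^{\tilde\Phi}(t)\big)\le Nz_n\le N\sum_{j\le n}\rho(n-j)\sum_{jL\le l<(j+1)L}\delta_l .
$$
The left side does not change if we keep $\tilde\Phi-\Phi$ constant after time $t$. This gives \eqref{eq:resp}.
\end{proof}

We now prove the theorem. Steps 1--3 use the assumption on $F$ only through Lemma \ref{lem:resp}.

\textbf{Step 1.} Take $\Phi=Su_0$ and $\tilde\Phi=Sv_0$. Then $\delta_n\le N\bar\rho(n)\|u_0-v_0\|$, and (i) follows. It is therefore enough to prove (ii) for $u_0=0$.

\textbf{Step 2.} For $T\ge1$, let $u_T$ be the solution driven by $\bar\xi$ which starts from zero at time $-T$. By stationarity, $u_T(t)$ has the law of $\bar u(t+T;0)$. For $t\ge0$ we have $u_T=u^{\tilde\Phi}$, where
$$
\tilde\Phi(t)=X^{\bar\xi}_{(-T,0]}(t)+\int_{-T}^0G(t-r)F(u_T(r))dr
$$
is $\cF_0$-measurable. By Lemma \ref{lem:gauss}(ii) and the moment bound in Lemma \ref{lem:resp}, $\bE[\tilde\Phi]_n\le N\bar\rho(n)$ uniformly in $T$. Hence
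$$
\cW\big(\bar u(t+T;0),\bar u(t;0)\big)\le N\bar\rho(t).
$$
The Wasserstein space is complete, so the laws converge to some $\mu$, and \eqref{eq:rate1} holds.

\textbf{Step 3.} If $\beta=1$, then $u=\bar u$. Let $\beta\ne1$. Since the first moments are bounded, we may assume $t\ge2$. The difference $\zeta=\bar\xi-\xi$ is independent of $\xi$, and on $(0,\infty)$ it is given by
$$
\zeta^i(r)=\frac1{\Gamma(1-\beta)}\int_{-\infty}^0(r-r')^{-\beta}dw^i_{r'} .
$$
For $q$ independent of $\xi$, let $\mu_q$ be the law at time $t$ of the solution with zero data and noise $\xi+q$. We must compare $\mu_\zeta$ with $\mu_0$.

First we replace $\zeta$ by a function constant in time. The derivative of $\zeta^i$ at $r$ has standard deviation $Nr^{-1/2-\beta}$. So $\zeta^i(r)-\zeta^i(t)$ has standard deviation at most $N(r^{1/2-\beta}-t^{1/2-\beta})$ for $r\le t$. We apply \eqref{eq:resp}, using Lemma \ref{lem:gauss}(ii) on $(0,1]$ and Lemma \ref{lem:gauss}(iii) on $(1,t]$. This gives
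\begin{equation}\label{eq:const}
\begin{split}
\cW(\mu_\zeta,\mu_{\zeta(t)1_{(1,t]}})&\le N\bar\rho(t)+N\sum_{1\le l\le t}\rho(t-l)(l^{1/2-\beta}-t^{1/2-\beta})\\
&\le N\bar\rho(t)+Nt^{1-2\beta}.
\end{split}
\end{equation}
For the last inequality, split the sum at $t/2$ and use $\rho(r)\le\la r\ra^{-1/2-\beta}$.

The coordinates of $\zeta(t)$ are independent, with standard deviation $\sigma=Nt^{1/2-\beta}$. A direct use of \eqref{eq:resp} would cost $\sigma$. We gain a second factor $\sigma$ by hiding $\zeta(t)$ in the noise, one dyadic interval at a time. Put $J_{-1}=\emptyset$, $J_j=(t-2^j,t]\cap(1,t]$, and $\mu_{(j)}=\mu_{\zeta(t)1_{J_j}}$. We claim that
\begin{equation}\label{eq:dyadic}
\cW(\mu_{(j-1)},\mu_{(j)})\le N\sigma^22^{j(\beta-1/2-\alpha)},\qquad j\ge0 .
\end{equation}

In law, $\xi=2^{-1/2}(\xi_a+\xi_b)$ with independent copies $\xi_a$ and $\xi_b$. Our assumptions are invariant under multiplication of the solution by a constant. Hence \eqref{eq:resp} also holds for the noise $2^{-1/2}\xi_a$, and we include $\xi_b$ in $\Phi$. In $L_2(0,\infty)$ define
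$$
v=\sqrt2\sigma D^{1-\beta}1_{J_{j-1}},\qquad g=\sqrt2\sigma D^{1-\beta}1_{J_j\setminus J_{j-1}} .
$$
By scaling, $\|v\|_{L_2}+\|g\|_{L_2}\le N\sigma2^{j(\beta-1/2)}$. Each coordinate of $\xi_b+\sqrt2\zeta(t)1_{J_{j-1}}$ has the form $\varphi\mapsto W(D_-^{\beta-1}\varphi)$, where $W$ is a Gaussian functional on $L_2(0,\infty)$ with covariance $M=I+v\otimes v$. For $J_j$ the covariance is $I+(v+g)\otimes(v+g)$.

Put $y=M^{-1}(v+xg)$ for a real number $x$. The quantity $2x+(My,y)$ is less than one at $x=0$ and at least one at $x=1/2$. Choose $x\in[0,1/2]$ at which it equals one. Then the functional $W+W(y)(g,\cdot)$ has covariance
$$
M+g\otimes My+My\otimes g+(My,y)\,g\otimes g=I+(v+g)\otimes(v+g),
$$
and $\bE W(y)^2=(My,y)\le\|v+xg\|^2_{L_2}$. We do this independently in each coordinate. The two noises are then coupled so that their difference is $1_{J_j\setminus J_{j-1}}$ times a vector of independent Gaussians, each with standard deviation at most $N\sigma^22^{j(\beta-1/2)}$. Now \eqref{eq:dyadic} follows from \eqref{eq:resp} and Lemma \ref{lem:gauss}(iii).

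Since $\beta-1/2<\alpha$, we can sum \eqref{eq:dyadic} over $j$. Together with \eqref{eq:const} and \eqref{eq:rate1}, this proves \eqref{eq:rate2}.

\textbf{Step 4.} Suppose that the distance in (iii) is $o(t^{-\alpha})$. Denote the two solutions by $u$ and $v$, fix $i$, and put
$$
z(t)=\bE(u(t)-v(t),e_i),\qquad y(t)=\bE(F(u(t))-F(v(t)),e_i)-\lambda_iz(t).
$$
Both functions are bounded and $o(t^{-\alpha})$, because $F$ is Lipschitz. Their Laplace transforms satisfy
$$
p^{\alpha-1}z(0)=p^\alpha\hat z(p)-\hat y(p).
$$
Let $p\downarrow0$. If $\alpha<1$, the right side is $o(p^{\alpha-1})$. If $\alpha>1$, it equals $-\hat y(0)+o(p^{\alpha-1})$, and the identity forces $\hat y(0)=0$. In both cases $z(0)=0$. As $i$ is arbitrary, $u_0=v_0$. \qed

\section{Proof of Theorem \ref{thm:M}}

In this section Assumption \ref{ass:M} is in force. For a function $c(t,x)$ which is bounded on bounded time intervals, let $\cG_cq$ denote the solution $Z$ of $Z=G*(cZ+q)$.

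By a \emph{majorant} we mean a function $\bar\phi=Sy_0+G*q$, where $y_0\ge0$ is a constant and $q=q(t)\ge0$ is locally bounded. Every continuous $\phi$ has a majorant $\bar\phi\ge|\phi|$ with
\begin{equation}\label{eq:maj}
[\bar\phi]_n\le N\bar\rho(n)[\phi]_0+N\sum_{l\le n}\rho(n-l)\big([\phi]_l+[\phi]_{l+1}\big).
\end{equation}
Indeed, take $y_0=N[\phi]_0$ and $q=N([\phi]_l+[\phi]_{l+1})$ on $[l,l+1)$.

\begin{lem}\label{lem:comp}
(i) If $Y=Sy_0+G*(cY+q)$ with $y_0\ge0$ and $q\ge0$, then $Y\ge0$.

(ii) If $\bar\phi\ge|\tilde\Phi-\Phi|$ is a majorant, then $|u^{\tilde\Phi}-u^\Phi|\le2\bar\phi+R/m$.

(iii) If $c\le K$, $Z=\phi+G*(cZ)$, and $\bar\phi\ge|\phi|$ is a majorant, then $|Z|\le2\bar\phi+2K\cG_c\bar\phi$.
\end{lem}

\begin{proof}
(i) The equation does not change if we add the same constant to $A$ and to $c$. So on a bounded time interval we may assume $c\ge0$, and then we iterate.

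(ii) Put $u=u^\Phi$, $\tilde u=u^{\tilde\Phi}$, $y=\bar\phi+R/m+\tilde\Phi-\Phi\ge0$, and $Y=u+y-\tilde u$. Since $R/m=S(R/m)+G*R$,
$$
Y=S(y_0+R/m)+G*\big(q+R+F(u)-F(\tilde u)\big).
$$
Here $F(u)-F(u+y)\ge-R$, and $F(u+y)-F(\tilde u)=cY$ with a locally bounded $c$. By (i), $Y\ge0$, so $\tilde u-u\le2\bar\phi+R/m$. The other bound is symmetric.

(iii) The function $Y=\bar\phi+\phi-Z+2K\cG_c\bar\phi$ satisfies the equation in (i) with the source $q+2K\bar\phi-c(\bar\phi+\phi)\ge0$. Thus $Y\ge0$. The same argument applies to $-Z$.
\end{proof}

Equation \eqref{eq:Phi} has a unique local solution by the contraction principle. The zero function solves it with $\Phi=-X-G*F(0)$. Hence part (ii) of the lemma gives global existence. With \eqref{eq:maj} and Lemma \ref{lem:gauss}(i), it also gives $\sup_n\bE[u^0]_n^p<\infty$ for all $p$. In particular $\sup_n\bE[F(u^0)]_n<\infty$.

Fix $a\in(\beta-1/2,\alpha)$ and put $h_r(t)=\la t-r\ra^{-a}1_{t\ge r}$. We write $\chi_r(t)=\chi(t-r+1)$, with $\chi$ as in Section 4.

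\begin{lem}\label{lem:AW}
There is a function $\theta(t)$, tending to zero as $t\to\infty$, with the following property. If $\Phi$ is non-random, the noise is $\xi$, and $c=F'(u^\Phi)$, then
$$
\bE\int_{\bT^d}\cG_ch_0(t,x)dx\le\theta(t),\qquad t\ge2 .
$$
\end{lem}

\begin{proof}
Write $u[q]=u^{\Phi+G*q}$ and $I[q]=\int u[q](t,x)dx$. Compare two solutions driven by independent noises, using Lemma \ref{lem:comp}(ii) and \eqref{eq:maj}. This shows that the variance of $I[0]$ is bounded uniformly in $t$ and $\Phi$.

Since $|\hat h_0(\tau)|\le N(|\tau|^{a-1}\wedge|\tau|^{-1})$, the functions $g_r=D^{1-\beta}h_r$ belong to $L_2(0,\infty)$ for $r\ge0$. Let $w^0$ be the Wiener process of the constant eigenfunction. By the Cameron--Martin formula,
\begin{equation}\label{eq:CM}
\bE I[Mh_r]=\bE\big(I[0]\,\mathcal E_r^M\big),\qquad \mathcal E_r^M=\exp\Big(M\int g_r\,dw^0-\frac{M^2}2\|g_0\|_{L_2}^2\Big).
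\end{equation}
Consequently $\Psi(M)=\bE I[Mh_0]$ satisfies $|\Psi''|\le N$ on $[0,1]$. It is nondecreasing by Lemma \ref{lem:comp}(i).

We claim that for some $M$, independent of $\Phi$ and of $r\ge0$,
\begin{equation}\label{eq:dominate}
u[h_0]\le u[Mh_r]\quad\text{at all times after } r+1 .
\end{equation}
By Lemma \ref{lem:comp}(ii), $u[h_0]-u[0]\le M_0-1$, where $M_0=1+(2+R)/m$. Put $y=M_0(1-\chi_r)$ and $Y=u[Mh_r]-u[h_0]+y$. Then $Y=SM_0+G*(\tilde cY+q)$, where $\tilde c$ and $q$ are locally bounded and
$$
q\ge Mh_r-h_0+\partial_t^\alpha y-Ky .
$$
After time $r$ we have $h_0\le h_r$ and $y+|\partial_t^\alpha y|\le Nh_r$. So $q\ge0$ there if $M$ is large. Before time $r$ we have $Y\ge1$, so $q=(q/Y)Y$ can be absorbed in $\tilde cY$. Lemma \ref{lem:comp}(i) gives $Y\ge0$, and \eqref{eq:dominate} follows.

Now average \eqref{eq:dominate} over $r\in[0,t-1]$, and use \eqref{eq:CM} and the Cauchy--Schwarz inequality. We obtain
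$$
\Psi(1)-\Psi(0)\le \frac N{t-1}\Big(\int_0^{t-1}\!\!\int_0^{t-1}\big(e^{M^2(g_r,g_{r'})}-1\big)dr\,dr'\Big)^{1/2}=:\theta_1(t).
$$
The $g_r$ are translates of one function in $L_2$, so $(g_r,g_{r'})\to0$ as $|r-r'|\to\infty$. Hence $\theta_1(t)\to0$.

For every $\delta\in(0,1]$ we have $\Psi'(0)\le\theta_1(t)/\delta+N\delta$. Finally, $\cG_ch_0$ is the derivative of $u[Mh_0]$ at $M=0$, and the difference quotients are nonnegative. By Fatou's lemma, the expectation in the statement is at most $\Psi'(0)$.
\end{proof}

We shall use the following observation. Conditionally on $\cF_n$ with $n\ge0$, the process $u^\Phi(n+\cdot)$ solves \eqref{eq:Phi} with a non-random base path and a fresh copy of $X$. This holds for either noise, provided that $\Phi$ is $\cF_0$-measurable.

\begin{lem}\label{lem:green}
Let $\Phi$ be $\cF_0$-measurable and $c=F'(u^\Phi)$. Then, for either noise and all integers $n\ge j\ge0$,
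$$
\bE\big([\cG_c1_{[j,j+1]}]_n\,\big|\,\cF_0\big)\le N\rho(n-j).
$$
\end{lem}

\begin{proof}
By the observation we may assume that $j=0$ and that $\Phi$ is non-random. Put $Z=\cG_c1_{[0,1]}$, $z_n=[Z]_n$, $z_{-1}=0$, and $y_n=\int_n^{n+1}\int Z\,dx\,dt$. We have
\begin{equation}\label{eq:sub}
0\le Z\le G*(KZ+1_{[0,1]}).
\end{equation}
The fractional Gronwall lemma on $[n,n+1]$ gives
\begin{equation}\label{eq:a}
z_n\le N\rho(n)+N\sum_{l<n}\rho(n-l)z_l .
\end{equation}
In particular, each $z_n$ is bounded by a non-random constant.

Choose $\delta\in(0,1)$ with $K\int_0^\delta G_m\le1/8$. For $r\ge\delta$, the norm of $G(r)$ from $L_1$ to $L_\infty$ is at most $N\sum_iG_{\lambda_i}(r)\le N\rho(r)$. Thus \eqref{eq:sub} also gives
\begin{equation}\label{eq:b}
z_n\le\tfrac17z_{n-1}+N\rho(n)+N\sum_{l\le n}\rho(n-l)y_l .
\end{equation}

Let $n\ge1$. Then $\chi_nZ=\cG_cq$, where $q=D^\alpha(\chi_nZ)-\chi_nD^\alpha Z$. If $\alpha=1$, then $q=\chi_n'Z$. If $\alpha<1$, then
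$$
q(t)=\frac\alpha{\Gamma(1-\alpha)}\int_0^t\frac{\chi_n(t)-\chi_n(r)}{(t-r)^{1+\alpha}}Z(r)dr .
$$
In both cases $q=0$ for $t\le n$, and $q(t)\le N\sum_{l\le n}\rho(t-l)z_l$ for $t>n$. For an integer $L\ge2$ put
$$
\rho_L(k)=\sup_{0\le t\le L+1}\la t\ra^a\rho(t+k)\le\la k\ra^{a-1-\alpha}\wedge\big(\la L+1\ra^a\rho(k)\big).
$$
Eliminating $z_n$ by \eqref{eq:a}, we find that $q\le\Lambda_nh_n$ on $[n,n+L+1]$, where
$$
\Lambda_n=N\rho_L(n)+N\sum_{l<n}\rho_L(n-l)z_l
$$
and $N$ does not depend on $L$. The variable $\Lambda_n$ is $\cF_n$-measurable. Conditioning on $\cF_n$ and using Lemmas \ref{lem:comp}(i) and \ref{lem:AW}, we get
$$
\bE y_{n+L}\le\bE\Lambda_n\cdot\sup_{t\ge L}\theta(t),\qquad n\ge1 .
$$

Insert this into \eqref{eq:b}, and bound $y_0,\dots,y_L$ by constants. This gives
$$
\bE z_n\le N_L\rho(n)+\sum_{k=1}^np_k\,\bE z_{n-k},
$$
where $p_k\le N_L\rho(k)$ and $\sum_kp_k\le\frac17+N\sup_{t\ge L}\theta(t)$. The last constant $N$ is independent of $L$, because $a<\alpha$. For large $L$, Lemma \ref{lem:renewal} yields $\bE z_n\le N\rho(n)$.
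\end{proof}

We can now prove Theorem \ref{thm:M}. Let $\Phi$ and $\tilde\Phi$ be $\cF_0$-measurable, and put $\phi=\tilde\Phi-\Phi$. For $r\in[0,1]$, the derivative $Z=\partial_ru^{\Phi+r\phi}$ solves $Z=\phi+G*(cZ)$ with $c=F'(u^{\Phi+r\phi})\le K$. By Lemmas \ref{lem:comp}(iii) and \ref{lem:green},
$$
\bE\|u^{\tilde\Phi}(t)-u^\Phi(t)\|\le N\sum_{n\le t}\rho(t-n)\,\bE[\bar\phi]_n .
$$
We may keep $\phi$ constant after time $t$. By \eqref{eq:maj}, the right side is then bounded by the right side of \eqref{eq:resp}. The choice $\phi=S(v_0-u_0)$ gives \eqref{eq:sync}. Moreover, all conclusions of Lemma \ref{lem:resp} now hold under Assumption \ref{ass:M}. Steps 1--3 of Section 5 therefore apply without change. \qed

\section{Gibbs measures and fractional Brownian motion}

We first identify the equilibrium under the fluctuation-dissipation relation. In this case $c_0=1$, so \eqref{eq:standing} covers SDEs in any finite dimension and SPDEs with $d=1$.

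\begin{thm}\label{thm:gibbs}
Let $\alpha\le1$, $\beta=(1+\alpha)/2$, and $\vartheta=1/(2\sin(\pi\alpha/2))$. Suppose either that Assumption \ref{ass:L} holds with $F=-\nabla U$, or that Assumption \ref{ass:M} holds and $U(u)=-\int_{\bT^d}\int_0^{u(x)}F(y)dy\,dx$. Then
$$
\mu(du)=\mathcal Z^{-1}e^{-U(u)/\vartheta}\,\mathcal N(0,\vartheta A^{-1})(du),
$$
where $\mathcal Z$ is the normalizing constant. The laws of both $u(t;u_0)$ and $\bar u(t;u_0)$ are within $N\bar\rho(t)(1+\|u_0\|)$ of this measure.
\end{thm}

\begin{proof}
The rate follows from Theorems \ref{thm:L} and \ref{thm:M}, because $2\beta-1=\alpha$. It remains to identify $\mu$.

Let $u_0$ have law $\mathcal N(0,\vartheta A^{-1})$ and be independent of the noise. Put $Y=Su_0+\bar X$. The covariance of $\bar\xi^i$ is $\vartheta|t-t'|^{-\alpha}/\Gamma(1-\alpha)$ if $\alpha<1$, and $\delta(t-t')$ if $\alpha=1$. Hence the covariance of a coordinate of $Y$ with eigenvalue $\lambda$ has the double Laplace transform
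$$
\frac{\vartheta}{(z^\alpha+\lambda)(z'^\alpha+\lambda)}\Big(\frac{(zz')^{\alpha-1}}\lambda+\frac{z^{\alpha-1}+z'^{\alpha-1}}{z+z'}\Big)
=\frac\vartheta\lambda\cdot\frac{\hat S_\lambda(z)+\hat S_\lambda(z')}{z+z'} .
$$
Thus $Y$ is stationary with covariance $\vartheta C(t-t')$, where $C(t)=A^{-1}S(|t|)$. Since $C'=-G$ on $(0,\infty)$, the solution $\bar u(\cdot;u_0)$ is the member $u^0$ of the family
\begin{equation}\label{eq:family}
u^r(t)=Y(t)+\int_r^tC'(t-t')\nabla U(u^r(t'))dt',\qquad t\ge r .
\end{equation}
We claim that for every bounded continuous $g$ and every $T>0$,
\begin{equation}\label{eq:inv}
\bE\big[e^{-U(Y(0))/\vartheta}g(u^0(T))\big]=\bE\big[e^{-U(Y(T))/\vartheta}g(Y(T))\big].
\end{equation}
This says that $\bar u(T)$ has the Gibbs law when its initial value does. Letting $T\to\infty$ in \eqref{eq:rate1} then identifies $\mu$.

Suppose first that $\cH$ is finite-dimensional and that $U$ and $g$ are smooth with compact support. Let $Y$ be any smooth stationary centered Gaussian process with independent coordinates and covariance $\vartheta C$. Regard $\Gamma_r=g(u^r(T))$ as a function of the path $Y$, with Fr\'echet derivative $D\Gamma_r$. Since $u^r(r)=Y(r)$, differentiating \eqref{eq:family} gives
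$$
\partial_r\Gamma_r=-D\Gamma_r\big[C'(\cdot-r)\nabla U(Y(r))\big].
$$
The covariance of $\dot Y(r)$ and $Y(t)$ is $-\vartheta C'(t-r)$, and it vanishes at $t=r$. Gaussian integration by parts therefore gives
$$
\bE\big[\Gamma_r\,\partial_re^{-U(Y(r))/\vartheta}\big]=\bE\Big[e^{-U(Y(r))/\vartheta}D\Gamma_r\big[C'(\cdot-r)\nabla U(Y(r))\big]\Big].
$$
So $\bE[e^{-U(Y(r))/\vartheta}\Gamma_r]$ does not depend on $r\in[0,T]$. This is \eqref{eq:inv} in the smooth case.

Next we mollify in time the stationary extension of our process $Y$. The mollified paths converge locally uniformly, and the corresponding kernels $C'$ converge in $L_1$. By Gronwall's lemma, \eqref{eq:inv} passes to the limit.

Under Assumption \ref{ass:L} we have $|U(x)|\le N(1+\|x\|)+\kappa\|x\|^2/2$ with $\kappa<\min_i\lambda_i$. This provides an integrable bound for the weight in \eqref{eq:inv}. We may therefore remove the restrictions on $U$ by mollification and cut-off. We remove the restriction on the dimension by replacing $U$ with $U\circ P_n$, where $P_n$ projects onto the first $n$ modes. In each case the solutions converge pathwise.

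Under Assumption \ref{ass:M}, apply the case just proved to $F_n(x)=F(\max\{-n,x\wedge n\})$. For large $n$ the solution on $[0,T]$ and the weights coincide with the original ones. Moreover $-U_n(u)\le N\|u\|_{L_1}$ uniformly in $n$. Dominated convergence gives \eqref{eq:inv}.
\end{proof}

Finally we take $\alpha=1$. Let $B^H$ be an $n$-dimensional fractional Brownian motion.

\begin{thm}\label{thm:fbm}
Let $x_t$ solve $dx_t=f(x_t)dt+dB^H_t$ in $\bR^n$. Assume one of the following:

(a) $H\in[1/2,1)$, and $f$ is Lipschitz and satisfies \eqref{eq:diss};

(b) $n=1$, $H\in(0,1)$, $f\in C^1$ has polynomial growth, and $\limsup_{|x|\to\infty}f'(x)<0$.

Then there are a probability measure $\mu$ and a constant $\nu_1>0$ such that, for every $x_0\in\bR^n$,
$$
\|\operatorname{Law}(x_t)-\mu\|_{TV}\le N(x_0)e^{-\nu_1t}.
$$
\end{thm}

\begin{proof}
Take $\beta=3/2-H$, $A=m$, and $F(x)=f(x)+mx$, after multiplying $x_t$ by a constant. In case (a), Assumption \ref{ass:L} holds for large $m$ by Remark \ref{rem:ex}. In case (b), Assumption \ref{ass:M} holds with $d=0$ and small $m$. Hence $\cW(x_t,\mu)\le Ne^{-\nu t}$ and $\sup_t\bE|f(x_t)|\le N$, where $N$ now depends on $x_0$.

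To pass to total variation we use the one-step approximation of \cite{DR}. Let $t\ge1\ge\delta>0$. By the Mandelbrot--Van Ness formula,
$$
x_t=y+c_H\delta^H\mathsf n+\int_{t-\delta}^tf(x_r)dr ,
$$
where $y$ is $\cF_{t-\delta}$-measurable and $\mathsf n$ is an independent standard Gaussian vector.

Let $Q_r$ denote convolution with $\mathcal N(0,r^2I)$. For a continuous $g$ with $|g|\le1$ and $r\le1$, put $g_r=(Q_r-Q_{r/2})g$. This function is $N/r$-Lipschitz, and $|Q_{c_H\delta^H}g_r|\le Nr^2\delta^{-2H}$. Choosing $\delta=r^{3/(1+2H)}$, we get
$$
|\bE g_r(x_t)|\le N(\delta/r+r^2\delta^{-2H})\le Nr^\varepsilon,\qquad \varepsilon=\frac{2-2H}{1+2H}>0 .
$$
Summing over $r,r/2,r/4,\dots$ gives $|\bE(g-Q_rg)(x_t)|\le Nr^\varepsilon$. Letting $t\to\infty$, we obtain the same bound for $\mu$. Since $Q_rg$ is $N/r$-Lipschitz,
$$
\Big|\bE g(x_t)-\int g\,d\mu\Big|\le Nr^\varepsilon+Nr^{-1}e^{-\nu t}.
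$$
It remains to take $r=e^{-\nu t/2}$.
\end{proof}

\begin{rem}
In case (a) the noise may be $\sigma B^H$ with any invertible matrix $\sigma$, as in \cite{H}. In an eigenbasis of $\sigma\sigma^*$ this multiplies the coordinates of the noise by positive constants. The control $g$ in Section 4 is divided by the same constants, and the proofs are otherwise unchanged.
\end{rem}

\end{document}
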